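\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Ru}{\boldsymbol{R}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bjb}{\bar{\boldsymbol{j}}}

\title{Positive 3D Boltzmann weights and the counting of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the three-dimensional (3D) vertex weights of
Mangazeev, Bazhanov and Sergeev are non-negative and satisfy the tetrahedron
equation. Positivity follows from two identities for Gaussian binomial
coefficients. When $q^{-2}$ is a prime power, each weight is a power of $q$
times the number of subspaces of a finite vector space which meet two given
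subspaces trivially. The two sides of the tetrahedron equation then count the
same pairs of subspaces. The proof uses no oscillator algebras, quantum groups
or recurrence relations.
\end{abstract}

\section{Introduction}

Zamolodchikov's {\em tetrahedron equation} \cite{Zam} plays the same role for
3D lattice models as the Yang-Baxter equation does in two dimensions: its
solutions produce commuting layer-to-layer transfer matrices \cite{BSt}. To
define a model of statistical mechanics, a solution must also have
non-negative entries.

A solution with spins $0,1,2,\ldots$ was obtained by Kapranov and Voevodsky
\cite{KV} from quantized function algebras, and by Bazhanov and Sergeev
\cite{BS} from $q$-oscillators. The two were identified by Kuniba and Okado
\cite{KO}. Mangazeev, Bazhanov and Sergeev \cite{MBS} then found a solution
which is non-negative for all $0<q<1$. It differs from the earlier one by the
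substitution $q\to q^{-1}$ and a sign.

The last step of the positivity proof in \cite{MBS} is a short induction on a
recurrence relation. The work lies before that step. One constructs an
automorphism of three $q$-oscillator algebras from a local Yang-Baxter
equation, derives a functional tetrahedron equation for it, implements it by
an operator in a Fock representation, and extracts and solves the recurrence.
Other derivations of the tetrahedron equation for this matrix use Soibelman's
irreducibility theorem \cite{KV,KO}, or the Poincar\'e-Birkhoff-Witt (PBW)
bases of $U_q^+(sl_4)$ \cite{Ser}. These also need a calculation to identify
an abstractly defined operator with the explicit matrix.

Here we start from the explicit matrix and prove both of its properties
directly. Positivity takes one application each of the $q$-Vandermonde and
$q$-binomial identities. Each term of the resulting sum counts subspaces over
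a finite field, and the tetrahedron equation says that two subspaces can be
chosen in either order. No result of the papers above is used.

Two debts should be recorded. A sum of the same shape as \eqref{pos} below
appears in \cite[eq.(2.20)]{KO}, where it is derived from intertwining
relations, following \cite{KV}. Its terms have a common sign for $q>1$, so we
do not claim the existence of a cancellation-free formula as new. The use of
finite fields was suggested by Sergeev's proof \cite{Ser}, together with the
work of Ringel and Lusztig \cite{Rin,Lus}, in which PBW bases come from quiver
representations and reversing an arrow is a Fourier transform. We are not
aware of an earlier counting proof of the tetrahedron equation for this matrix.

Sect.2 proves the positivity theorem of \cite{MBS}, and Sect.3 proves the
tetrahedron equation. For completeness, Sect.4 deduces the commutativity of
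the transfer matrices by the standard argument.

\section{Positivity of the weights}

\subsection{The $R$-matrix}

Let $0<q<1$ and $(x;p)_n=\prod_{i=0}^{n-1}(1-xp^i)$. The polynomials of
\cite[Sect.2.2]{MBS} are
\begin{align}
Q_n(x,y,z)&=(x;q^2)_n\ {}_2\phi_1\Big(q^{-2n},\frac{q^{2-2n}}{xy},
\frac{q^{2-2n}}{x};\,q^2,\,yzq^{2n}\Big)\notag\\
&=(q^2;q^2)_n\sum_{r=0}^n\frac{(x;q^2)_{n-r}}{(q^2;q^2)_{n-r}}\,
\frac{(q^{2-2n}/xy;q^2)_r}{(q^2;q^2)_r}\,\big(xyzq^{2n-2}\big)^r .
\label{Q}
\end{align}
The second line is the first with the removable poles cancelled term by term.
Let $\mathcal F$ be the space with basis $|0\rangle,|1\rangle,\ldots$. The
operator $\Ru$ on $\mathcal F^{\otimes3}$ has the matrix elements
\begin{equation}\label{R}
R_{n_1,n,n_3}^{a,b,c}=\langle n_1,n,n_3|\Ru|a,b,c\rangle
=\delta_{n_1+n,\,a+b}\,\delta_{n+n_3,\,b+c}\,
\frac{q^{n(n+1)-(n-a)(n-c)}}{(q^2;q^2)_n}\,Q_n(q^{-2a},q^{-2b},q^{-2c}).
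\end{equation}

Put $t=q^{-2}>1$. For integers $m,k\ge0$ let
\[
\gb mk=\prod_{i=0}^{k-1}\frac{t^{m-i}-1}{t^{i+1}-1}.
\]
This is a polynomial in $t$. It is positive for $k\le m$ and zero for $k>m$,
and we set it to zero for $k<0$. We need the $q$-Vandermonde and $q$-binomial
identities \cite[Sect.3.3]{And},
\begin{equation}\label{classical}
\gb{m+b}{r}=\sum_i\gb mi\gb b{r-i}\,t^{(m-i)(r-i)},\qquad
\sum_j(-1)^jt^{j(j-1)/2}\gb kj u^{k-j}=\prod_{i=0}^{k-1}(u-t^i).
\end{equation}

\subsection{A sum without cancellations}

For integers $n,a,b,c\ge0$ define
\begin{equation}\label{pos}
G_n(a,b,c)=\sum_{k=0}^n\gb ak\gb b{n-k}\,t^{(n-k)(a+c-k)}
\prod_{i=0}^{k-1}(t^c-t^i).
\end{equation}
The main statement is the following.

\begin{theorem}\label{th1}
For all integers $n,a,b,c\ge0$ and all real $0<q<1$,
\begin{equation}\label{QG}
Q_n(q^{-2a},q^{-2b},q^{-2c})=t^n\,(q^2;q^2)_n\,G_n(a,b,c)\ \ge\ 0 .
\end{equation}
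The inequality is strict exactly when $n\le b+\min(a,c)$. Hence every matrix
element \eqref{R} allowed by the two $\delta$-symbols is positive.
\end{theorem}

\begin{proof}
By the definition of the Gaussian coefficients,
\[
\frac{(t^a;q^2)_j}{(q^2;q^2)_j}=(-1)^jt^{j(j+1)/2}\gb aj,\qquad
\frac{(q^{2(m-r+1)};q^2)_r}{(q^2;q^2)_r}=t^{-r(m-r)}\gb mr .
\]
Use these in \eqref{Q} with $j=n-r$ and $m=a+b-j$. Only $j\le a$ contributes,
and we get
\[
\frac{Q_n(t^a,t^b,t^c)}{t^n(q^2;q^2)_n}
=\sum_{j=0}^{\min(a,n)}(-1)^jt^{j(j-1)/2}\gb aj\gb{a-j+b}{n-j}\,t^{c(n-j)} .
\]
Expand the second coefficient by the first identity in \eqref{classical}, with
$i=k-j$. Since $\gb aj\gb{a-j}{k-j}=\gb ak\gb kj$, the sum becomes
\[
\sum_k\gb ak\gb b{n-k}\,t^{(n-k)(a+c-k)}
\sum_j(-1)^jt^{j(j-1)/2}\gb kj\,t^{c(k-j)} .
\]
By the second identity in \eqref{classical} this is $G_n(a,b,c)$. The $k$-th
term of \eqref{pos} is positive if $n-b\le k\le\min(a,c)$ and is zero
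otherwise. This proves \eqref{QG} and the condition for strictness, which in
\eqref{R} reads $n_1,n_3\ge0$.
\end{proof}

Substituting \eqref{QG} into \eqref{R} gives
\begin{equation}\label{RG}
R_{n_1,n,n_3}^{a,b,c}=\delta_{n_1+n,\,a+b}\,\delta_{n+n_3,\,b+c}\
q^{e(n,a,c)}\,G_n(a,b,c),\qquad e(n,a,c)=n(a+c-1)-ac .
\end{equation}
In particular, the matrix elements are Laurent polynomials in $q$. Write
$\Ru_{ijk}$ for $\Ru$ acting in the factors $i,j,k$ of a tensor power of
$\mathcal F$. Each term of \eqref{pos} is symmetric in $a$ and $c$, because
$\gb ak=\prod_{i<k}(t^a-t^i)/(t^k-t^i)$. Therefore
\begin{equation}\label{sym}
\Ru_{ijk}=\Ru_{kji}.
\end{equation}

\section{Tetrahedron equation}

In the lemmas of this section $t$ is a prime power, and vector spaces are
finite-dimensional over the field with $t$ elements. We say that a subspace
$W$ {\em avoids} a subspace $D$ if $W\cap D=0$. Recall that an $m$-dimensional
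space has $\gb mn$ subspaces of dimension $n$. Also, each $n$-dimensional
subspace of $V/D$ is the image of exactly $t^{n\dim D}$ subspaces of $V$
avoiding $D$, as one sees by lifting a basis.

\subsection{Matrix elements as numbers of subspaces}

\begin{lemma}\label{l1}
Let $A,C\subset V$ be subspaces with
\[
\dim(A\cap C)=d,\quad \dim A=a+d,\quad \dim C=c+d,\quad \dim V/(A+C)=b .
\]
Then exactly $t^{nd}G_n(a,b,c)$ subspaces $W\subset V$ of dimension $n$ avoid
both $A$ and $C$.
\end{lemma}

\begin{proof}
A subspace avoids $A$ and $C$ if and only if it avoids $D=A\cap C$ and its
image in $V/D$ avoids $A/D$ and $C/D$. This accounts for the factor $t^{nd}$,
so we may assume $d=0$.

Let $W_0=W\cap(A\oplus C)$ have dimension $k$. Then $W$ avoids $A$ and $C$
exactly when $W_0$ is the graph of an injective linear map from a
$k$-dimensional subspace of $A$ into $C$. There are
$\gb ak\prod_{i<k}(t^c-t^i)$ such graphs. Given $W_0$, the quotient $W/W_0$ is
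any $(n-k)$-dimensional subspace of $V/W_0$ avoiding $(A\oplus C)/W_0$. There
are $\gb b{n-k}t^{(n-k)(a+c-k)}$ of these. The product is the $k$-th term of
\eqref{pos}.
\end{proof}

\subsection{Product of two $R$-matrices}

Define the {\em type} of a pair of subspaces $X,U$ of a space $Y$ as
\[
\tau(X,U)=\Big(\dim(X\cap U),\ \dim\frac U{X\cap U},\ \dim\frac X{X\cap U},\
\dim\frac Y{X+U}\Big).
\]
Interchanging $X$ and $U$ interchanges the two middle entries. If
$W\subset A\oplus Y$ avoids $A$, it projects isomorphically onto a subspace of
$Y$, which we denote by $W^Y$.

The element
$\langle n_1,\ldots,n_5|\Ru_{145}\Ru_{123}|m_1,\ldots,m_5\rangle$ vanishes
unless
\begin{equation}\label{cons2}
n_2+n_3=m_2+m_3,\qquad n_4+n_5=m_4+m_5,\qquad n_1+n_2+n_4=m_1+m_2+m_4 .
\end{equation}

\begin{lemma}\label{l2}
Assume \eqref{cons2}. Let $\dim A=m_1$, and let $C,U\subset Y$ have type
$\tau(C,U)=(m_3,m_2,m_5,m_4)$. Let $H$ be the number of subspaces
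$W\subset A\oplus Y$ which avoid $A$ and $C$ and satisfy
$\tau(W^Y,U)=(n_2,n_3,n_4,n_5)$. Then
\[
\langle n_1,\ldots,n_5|\Ru_{145}\Ru_{123}|m_1,\ldots,m_5\rangle
=q^{\,e(n_2+n_4,\,m_1,\,m_3+m_5)+n_3n_4-m_2m_5}\ H .
\]
\end{lemma}

\begin{proof}
Put $V=A\oplus Y$, $V_0=A\oplus U$ and $W_0=W\cap V_0$. By \eqref{cons2}, the
condition on the type says just that $\dim W_0=n_2$ and $\dim W/W_0=n_4$. We
choose $W_0$ first and $W/W_0$ second.

The subspace $W_0\subset V_0$ must avoid $A$ and $C\cap U$. By Lemma~\ref{l1}
there are $G_{n_2}(m_1,m_2,m_3)$ choices. If $a'=m_1+m_2-n_2$ is negative,
there are none and the matrix element also vanishes. So let $a'\ge0$.

Given $W_0$, a subspace $W\supset W_0$ satisfies $W\cap V_0=W_0$ and avoids
$A$ and $C$ if and only if $W/W_0$ avoids
\[
V_0/W_0\qquad\text{and}\qquad (C+W_0)/W_0 .
\]
These subspaces of $V/W_0$ have dimensions $a'+m_3$ and $m_5+m_3$. Their
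intersection is $((C\cap U)+W_0)/W_0$, of dimension $m_3$, and their sum has
codimension $\dim Y/(C+U)=m_4$. A second use of Lemma~\ref{l1} gives
\[
H=t^{n_4m_3}\,G_{n_2}(m_1,m_2,m_3)\,G_{n_4}(a',m_4,m_5).
\]
The matrix element is the single product
$R^{m_1,m_2,m_3}_{a',n_2,n_3}R^{a',m_4,m_5}_{n_1,n_4,n_5}$. By \eqref{RG} it
equals $H$ times $q$ to the power
\[
e(n_2,m_1,m_3)+e(n_4,a',m_5)+2n_4m_3
=e(n_2+n_4,m_1,m_3+m_5)+n_4(m_2+m_3-n_2)-m_2m_5 .
\]
Finally, $m_2+m_3-n_2=n_3$.
\end{proof}

\subsection{Product of four $R$-matrices}

\begin{theorem}\label{th2}
For all $0<q<1$, and identically in $q$,
\begin{equation}\label{TE}
\Ru_{123}\,\Ru_{145}\,\Ru_{246}\,\Ru_{356}
=\Ru_{356}\,\Ru_{246}\,\Ru_{145}\,\Ru_{123}.
\end{equation}
\end{theorem}

\begin{proof}
Each matrix element of either side is a finite sum, hence a Laurent polynomial
in $q$. It is therefore enough to treat the infinitely many $q$ for which $t$
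is a prime power. By \eqref{sym}, the relabelling $1\leftrightarrow6$,
$2\leftrightarrow5$ turns the RHS of \eqref{TE} into the LHS. So we must show
that the elements $\langle n|\mathrm{RHS}|m\rangle$, with
$m,n\in\mathbb Z_{\ge0}^6$, are invariant under this relabelling. Both sides of
\eqref{TE} conserve
\begin{equation}\label{cons3}
m_1+m_2+m_4,\qquad m_2+m_3+m_4+m_5,\qquad m_4+m_5+m_6,
\end{equation}
so assume that these sums are the same for $m$ and $n$.

Take spaces $A,\bar A$ of dimensions $m_1,m_6$, and subspaces
$C,\bar C\subset Y$ with $\tau(C,\bar C)=(m_3,m_2,m_5,m_4)$. Let $Z$ be the
number of pairs $W\subset A\oplus Y$, $\bar W\subset\bar A\oplus Y$ such that
\[
W\text{ avoids }A\text{ and }C,\qquad
\bar W\text{ avoids }\bar A\text{ and }\bar C,\qquad
\tau(W^Y,\bar W^Y)=(n_4,n_5,n_2,n_3).
\]
We claim that
\begin{equation}\label{claim}
\langle n|\Ru_{356}\Ru_{246}\Ru_{145}\Ru_{123}|m\rangle
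=q^{\,e(n_2+n_4,\,m_1,\,m_3+m_5)+e(n_4+n_5,\,m_6,\,m_2+m_3)+n_2n_5-m_2m_5}\ Z .
\end{equation}
This proves the theorem. Indeed, the relabelling visibly preserves the
exponent, and it preserves $Z$ because it only interchanges $(A,C,W)$ with
$(\bar A,\bar C,\bar W)$.

To prove \eqref{claim}, insert a sum over states
$l=(n_1,l_2,l_3,l_4,l_5,m_6)$ in the middle of the product. In view of
\eqref{cons3}, the conservation laws of the two halves are equivalent to
\begin{equation}\label{l}
l_2+l_3=m_2+m_3,\qquad l_4+l_5=m_4+m_5,\qquad l_2+l_4=n_2+n_4 .
\end{equation}
For every pair counted by $Z$, the type $\tau(W^Y,\bar C)=(l_2,l_3,l_4,l_5)$
obeys \eqref{l}. Fix this type. Lemma~\ref{l2} with $U=\bar C$ gives
\[
\langle l|\Ru_{145}\Ru_{123}|m\rangle
=q^{\,e(n_2+n_4,\,m_1,\,m_3+m_5)+l_3l_4-m_2m_5}\times
(\text{number of choices of }W).
\]
Next, $\Ru_{356}\Ru_{246}=\Ru_{653}\Ru_{642}$ is the operator of
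Lemma~\ref{l2} with the labels $1,2,3,4,5$ replaced by $6,4,2,5,3$. For each
chosen $W$ we have $\tau(\bar C,W^Y)=(l_2,l_4,l_3,l_5)$, so the lemma applies
with $(\bar A,\bar C,W^Y)$ in place of $(A,C,U)$. It counts the $\bar W$ with
$\tau(\bar W^Y,W^Y)=(n_4,n_2,n_5,n_3)$, as required, and gives
\[
\langle n|\Ru_{356}\Ru_{246}|l\rangle
=q^{\,e(n_4+n_5,\,m_6,\,m_2+m_3)+n_2n_5-l_3l_4}\times
(\text{number of choices of }\bar W\text{ given }W).
\]
In the product the terms $\pm l_3l_4$ cancel, and summing over $l$ gives
\eqref{claim}.
\end{proof}

For example, let $m=n=(0,1,0,0,1,0)$. Then $C,\bar C$ are distinct lines in a
plane, and $Z=t^2-t+1$ counts pairs of distinct lines $W\ne C$,
$\bar W\ne\bar C$. The exponent in \eqref{claim} is zero, and the two
intermediate states contribute $t$ and $(t-1)^2$.

\medskip\noindent{\bf Remark.}
The recurrence of \cite{MBS} is not needed above, but it is easily recovered.
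Take $d=0$ and $a,b,c\ge1$ in Lemma~\ref{l1}, and count pairs $(W,v)$ with
$\dim W=n+1$ and $0\ne v\in W$. Apply the lemma in $V/\langle v\rangle$, where
the images of $A$ and $C$ meet in a line if $v\in A+C$ and trivially
otherwise. This gives
\[
(t^{n+1}-1)\,G_{n+1}(a,b,c)=(t^a-1)(t^c-1)\,t^n\,G_n(a-1,b,c-1)
+t^{a+c}(t^b-1)\,G_n(a,b-1,c).
\]
By \eqref{QG} and polynomiality,
\[
Q_{n+1}(x,y,z)=(x-1)(z-1)\,Q_n(xq^2,y,zq^2)+xz(y-1)\,q^{2n}\,Q_n(x,yq^2,z).
\]
Thus the theorems apply equally if $Q_n$ is defined by this recurrence and
$Q_0=1$.

\section{Commuting layer-to-layer transfer matrices}

Consider an $M\times N$ layer, periodic in both directions. For real constants
$\alpha_1,\ldots,\alpha_N$, $\beta_1,\ldots,\beta_M$ and integers $J,K\ge0$
put
\[
(T_{J,K})_{\{i\}}^{\{i'\}}=\sum_{\{j,k\}}\
\prod_n\alpha_n^{j_{1,n}}\prod_m\beta_m^{k_{m,1}}
\prod_{m,n}R_{i_{m,n},\,j_{m,n},\,k_{m,n}}^{i'_{m,n},\,j_{m+1,n},\,k_{m,n+1}},
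\]
where $\sum_nj_{1,n}=J$ and $\sum_mk_{m,1}=K$. The $\delta$-symbols make this
sum finite. They also conserve the sums of $i$-spins along every row and
column, so $T_{J,K}$ splits into finite blocks. On each block the transfer
matrix of \cite[Sect.5]{MBS} is
\[
T(v,w)=\sum_{J,K}q^{\mu JK+MJ}\,v^Jw^K\,T_{J,K},\qquad
\alpha_n=q^{\mu\sum_mi_{m,n}},\quad\beta_m=q^{\mu\sum_ni_{m,n}} .
\]
Its inhomogeneous version has the same form with other constants.

\begin{theorem}\label{th3}
For fixed $\alpha_n,\beta_m$, all the $T_{J,K}$ commute. Hence
$[T(v,w),T(v',w')]=0$ as formal power series, and numerically on any block
where both series converge absolutely.
\end{theorem}

\begin{proof}
We follow \cite{BSt}, treating $q,w,u$ as indeterminates. Let $\boldsymbol N$
be the spin operator, $\boldsymbol N|n\rangle=n|n\rangle$. On two copies
$\bi,\bj$ of $\mathcal F^{\otimes N}$ define the power series
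\[
S_{\bi\bj}(w)=\mathrm{Tr}_3\big(w^{\boldsymbol N_3}\,
\Ru_{i_1j_13}\cdots\Ru_{i_Nj_N3}\big).
\]
It conserves each $i_n+j_n$ and the total spin of each copy. At $q=1$,
Eq.\eqref{pos} reduces to the ordinary binomial coefficient $\binom bn$. Then
$\Ru$ is unitriangular and never raises the middle spin, so that
$S(w)=(1-w)^{-1}\,\mathrm{Id}$. It follows that the finite blocks of $\Ru$ and
$S(w)$ are invertible over $\mathbb R(q)$ and $\mathbb R(q)[[w]]$,
respectively.

Applying \eqref{TE} $N$ times gives
\[
\prod_n\big(\Ru_{i_nj_n3}\Ru_{i_n\bar\jmath_n5}\Ru_{j_n\bar\jmath_n6}\big)\,
\Ru_{356}=\Ru_{356}\,
\prod_n\big(\Ru_{j_n\bar\jmath_n6}\Ru_{i_n\bar\jmath_n5}\Ru_{i_nj_n3}\big).
\]
The two products therefore have equal traces over the block
$\boldsymbol N_3+\boldsymbol N_5=s$, $\boldsymbol N_5+\boldsymbol N_6=s'$ of
$\Ru_{356}$. Multiplying by $w^su^{s'}$ and summing, we obtain
\begin{equation}\label{YBE}
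S_{\bi\bj}(w)\,S_{\bi\bjb}(wu)\,S_{\bj\bjb}(u)
=S_{\bj\bjb}(u)\,S_{\bi\bjb}(wu)\,S_{\bi\bj}(w).
\end{equation}
Now $T_J(w)=\sum_Kw^KT_{J,K}$ is the trace, over the states of $\bj$ with
total spin $J$, of
\[
L_{\bj}(w)=\Big(\prod_n\alpha_n^{\boldsymbol N_{j_n}}\Big)\,
S_{\bi_1\bj}(\beta_1w)\cdots S_{\bi_M\bj}(\beta_Mw).
\]
The operator $S_{\bj\bjb}(u)$ commutes with
$\prod_n\alpha_n^{\boldsymbol N_{j_n}+\boldsymbol N_{\bar\jmath_n}}$. So by
\eqref{YBE} it conjugates $L_{\bjb}(wu)L_{\bj}(w)$ into
$L_{\bj}(w)L_{\bjb}(wu)$. Taking traces gives $[T_J(w),T_{J'}(wu)]=0$. The
coefficient of $w^{K+K'}u^{K'}$ is $[T_{J,K},T_{J',K'}]$. Its entries are
Laurent polynomials in $q$, so it vanishes for every $0<q<1$.
\end{proof}

\section{Conclusion}

The single formula \eqref{pos} gives both basic properties of the weights of
\cite{MBS}. Its terms are non-negative for every $0<q<1$, and their meaning as
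numbers of subspaces gives the tetrahedron equation. Eq.\eqref{claim} also
identifies the common value of the two sides of that equation. We have not
considered the convergence of the partition function or the rank-size duality,
which are discussed in \cite{MBS} and are not needed for the results above.

\end{document}
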